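\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{cons}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{warning}[equation]{Warning}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Grp}{Grp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Perf}{Perf}
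\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\id}{id}

\title{The coherence depth of loop spaces and algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algebraic descriptions of loop spaces, infinite loop spaces and connective ring spectra all use an infinite hierarchy of homotopies. We prove that this cannot be avoided. We allow any set of auxiliary sorts, any spaces of operations and any axioms, and ask only that discrete algebras be described by sets. For an algebraic theory of groups with operators we obtain a dichotomy: either all models are discrete, or the $m$-truncated models require exactly $m+1$ layers of structure, for every $m$. In the second case the theory has no limit sketch of finite dimension. As an application, we show that no accessible left exact functor to diagrams of spaces on a finite dimensional simplicial set can even distinguish all loop spaces up to equivalence.
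\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A loop space carries a multiplication, a homotopy expressing its associativity, a filler for the resulting pentagon, and so on without end (\cite{Sta}). The descriptions of iterated loop spaces by operads (\cite{BV}, \cite{May}) and by $\Gamma$-spaces (\cite{Seg}) are infinite in the same way. This paper is concerned with the following basic question: is the infinite hierarchy forced by the notion of a loop space, or could a better choice of sorts and operations make it stop?

Such collapses do occur. A homotopy coherent adjunction is determined by low dimensional data (\cite{RV}), and so is a coherent unit for an associative multiplication (\cite[\S 5.4.3]{HA}). Rewriting methods often give coherent presentations which are far smaller than the obvious ones (\cite{Hen}). On the negative side, it is known that particular hierarchies do not collapse. There are $A_{p-1}$-spaces which are not $A_p$-spaces (\cite{Sta}), a transfer does not suffice for an infinite loop structure (\cite{KL}), and $H_\infty$-structures and maps need not refine to $E_\infty$ ones (\cite{Noe}, \cite{Law}, \cite{JN}). Each of these results fixes the list of operations in advance. Every presentable $\infty$-category has many presentations by limit sketches (\cite{CGM}), and to our knowledge it has not been decided whether loop spaces or connective spectra have one of finite dimension.

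To formulate the question in general we introduce in \S\ref{s:signatures} the notion of a \textbf{signature of depth $d$}. One starts with a family of spaces, the sorts, and adds $d$ successive \textbf{layers} of structure. A layer consists of operations and homotopies whose boundaries are built from the previous layers. The sorts and the operations may be indexed by arbitrary spaces, and there is no bound on arities or on the dimension of the homotopies in a single layer. For example, diagrams of spaces on a $d$-dimensional simplicial set are the structures for a signature of depth $d$. A description of an $\infty$-category $\C$ is a fully faithful functor $U$ from $\C$ to the structures for a signature. Nothing is required of its image, so that arbitrary axioms are allowed.

One condition is needed to make the question meaningful. A loop space is determined by its delooping, which is merely a pointed space, but the purpose of a recognition principle is to construct the delooping from algebraic data. We therefore ask that $U$ be \textbf{set-based}: on discrete objects of $\C$ the sorts, and the inputs and outputs of the operations, should be sets. In other words, the description of loop spaces should restrict to ordinary algebra on ordinary groups. This holds for operads and for all limit sketches. The \textbf{coherence depth} of $\C$ is the least depth of a set-based description. Our main result computes it (see Theorem~\ref{t:main}):

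\begin{thm}\label{t:intro}
Let $\C$ be the $\infty$-category of models of an algebraic theory which contains a monoid law. Suppose that in some model the component of the unit is not contractible. Then for every $m\geq 0$ the $m$-truncated models satisfy
$$ \depth(\tau_{\leq m}\C)=m+1. $$
Moreover, $\C$ admits no faithful set-based functor to a signature of finite depth.
\end{thm}

The theorem applies to $E_n$-spaces and $n$-fold loop spaces for $1\leq n\leq\infty$, to connective modules over any non-zero connective ring spectrum, to connective $E_n$-rings, and to simplicial commutative rings and Lie algebras. The value $m+1$ is the one given by the most wasteful description, which records all operations and all their composites. Thus no choice of presentation saves even one layer. When the law is a group law we obtain a complete answer:

\begin{cor}\label{c:intro}
Let $\C$ be the $\infty$-category of models of a theory of groups with operators. Then the following are equivalent:
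\begin{enumerate}
\item $\C$ has finite coherence depth.
\item $\C$ is equivalent to the $\infty$-category of models of a limit sketch on a finite dimensional simplicial set.
\item Every object of $\C$ is discrete.
\end{enumerate}
\end{cor}

Since the number of sorts is not bounded, the lower bound cannot come from counting generators or from compactness. Instead, we test a description on a cubical diagram $X$ of discrete models, built from the faces of the simplex $\Delta^{m+2}$. This diagram carries a non-zero Quillen cohomology class of degree $m+1$, which is a composite of $m+1$ extensions that split at each vertex of the cube. On the other hand, every set-valued functor turns $X$ into a free diagram. It follows that each layer of a signature can detect at most one of these extensions. The argument is carried out in \S\ref{s:main}. It is an unstable relative of the ghost lemma of Kelly (\cite{Kel}, see also \cite{Chr}), and the freeness rests on Trnkov\'a's observation that set functors preserve split intersections (\cite{Trn}).

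One might still hope that finitely many layers determine the objects of $\C$ up to equivalence, even if they do not determine the maps. For infinite loop spaces this is true, by a theorem of Adams (Remark~\ref{r:adams}). In \S\ref{s:objects} we show that for loop spaces this weaker hope fails as well (see Theorem~\ref{t:objects}):

\begin{thm}
Let $K$ be a simplicial set of dimension at most $d$, where $d\geq 1$, and let $U$ be an accessible left exact functor from loop spaces to $K$-diagrams of spaces. Then there are $d$-truncated loop spaces $Y,Y'$ such that $UY\simeq UY'$ and $BY\not\simeq BY'$.
\end{thm}

We do not address the separate problem of whether an infinite hierarchy can be generated by a finite expression of homotopy type theory, for which see, e.g., \cite{Alt}.

\section{Recollections}\label{s:recall}

This section fixes our conventions on truncated objects (\S\ref{s:truncated}), algebraic theories (\S\ref{s:theories}) and chain complexes (\S\ref{s:chains}). We use the language of \cite{HTT} and work in ZFC.

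\subsection{Truncated objects and faithful functors}\label{s:truncated}
We write $\cS$ for the $\infty$-category of spaces and put $\cS^B=\Fun(B,\cS)$ for a space $B$. An object $X$ of an $\infty$-category $\C$ is \textbf{$m$-truncated} if all the spaces $\Map(Z,X)$ are $m$-truncated, and \textbf{discrete} if it is $0$-truncated. We denote the full subcategory of $m$-truncated objects by $\tau_{\leq m}\C$ and identify discrete spaces with sets. Left exact functors preserve $m$-truncated objects (\cite[Proposition 5.5.6.16]{HTT}).

A functor $U$ is \textbf{faithful} if it induces monomorphisms, that is, inclusions of components, on mapping spaces. Spaces of natural transformations are limits of mapping spaces. Hence if $U$ is faithful or fully faithful, then so is $\Fun(J,U)$ for every small category $J$.

\subsection{Algebraic theories}\label{s:theories}
An \textbf{algebraic theory} is a small $\infty$-category $T$ with finite products. Its models form the full subcategory $\Mod(T)\subseteq\Fun(T,\cS)$ of product preserving functors. This subcategory is closed under limits, so a model is $m$-truncated exactly when all its values are.

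A \textbf{monoid law} in $T$ is a simplicial object $t_\bullet$ of $T$ such that $t_0$ is terminal and the Segal maps $t_q\to t_1^q$ are equivalences. For each model $Z$ it makes $Z(t_1)$ into an $E_1$-space. We call $T$ a \textbf{theory of groups with operators} if it has a monoid law for which these $E_1$-spaces are all grouplike, and every object of $T$ is a finite power of $t_1$.

\begin{example}
A presentable $\infty$-category with a conservative right adjoint to $\cS$ which preserves sifted colimits is of the form $\Mod(T)$, where $T^{\mathrm{op}}$ consists of the free objects on finite sets (see \cite[\S 5.5.8]{HTT} and \cite[\S 4.7.3]{HA}). A lift of the right adjoint to $E_1$-spaces gives a monoid law. This covers the examples listed after Theorem~\ref{t:intro}, all of which, except for $E_n$-spaces, are theories of groups with operators. We write $\Grp(\cS)$ for the $\infty$-category of loop spaces, i.e., of grouplike $E_1$-spaces.
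\end{example}

\subsection{Chain complexes}\label{s:chains}
Let $\Lat$ be the category of finitely generated free abelian groups. Let $\Ch$ be the ordinary category of bounded, non-negatively graded complexes of such groups. We regard $\Lat$ as the subcategory of complexes concentrated in degree $0$. For a complex $D$ we write $D[1]$ for its shift up by one degree, and $D_{\leq k}$ for the subcomplex of terms of degree at most $k$.

The normalized chains functor $N$, from simplicial sets to non-negatively graded complexes of abelian groups, has a right adjoint $\Gamma$, the Dold--Kan functor. The simplicial abelian group $\Gamma D$ has homotopy groups $H_*(D)$, and its classifying space is naturally equivalent to $\Gamma(D[1])$.

\section{Signatures and coherence depth}\label{s:signatures}

In this section we define the invariant that we wish to compute. The starting point is that an operation, a homotopy and a higher homotopy are all data of the same kind: each assigns to an input an output with prescribed boundary.

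\begin{defn}\label{d:layer}
Let $\E$ be an $\infty$-category, let $B$ be a space and let $F\to H\leftarrow G$ be a diagram of functors $\E\to\cS^B$. The associated \textbf{layer} is the projection
$$ \E' := \E\times_{\Fun(\Lambda^2_2,\cS^B)}\Fun(\Delta^2,\cS^B)\longrightarrow\E. $$
An object of $\E'$ is thus an object $X\in\E$ together with a map $s_X\colon FX\to GX$ over $HX$. A \textbf{signature of depth $d$} is a tower
$$ \E_d\to\E_{d-1}\to\dots\to\E_0=\cS^{B_0}, $$
where $B_0$ is a space and each $\E_k\to\E_{k-1}$ is the layer associated to some space $B_k$ and some diagram $F_k\to H_k\leftarrow G_k$.
\end{defn}

\begin{defn}
Given a signature and a functor $U\colon\C\to\E_d$, let $U_k\colon\C\to\E_k$ be its composite with the projection. We say that $U$ is \textbf{set-based} if for every discrete $A\in\C$ and all $1\leq k\leq d$ the families
$$ U_0A,\qquad F_kU_{k-1}A,\qquad G_kU_{k-1}A,\qquad H_kU_{k-1}A $$
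take values in sets. The \textbf{coherence depth} $\depth(\C)$ is the least $d$ for which there is a fully faithful set-based functor from $\C$ to a signature of depth $d$, or $\infty$ if there is none.
\end{defn}

No continuity assumptions are made on $U$ or on the functors $F_k,G_k,H_k$. The layer with $B=\emptyset$ is an equivalence, so a signature of depth $d$ can be regarded as one of any larger depth.

We next describe the obstruction to lifting a map through a layer $\E'\to\E$. Let $J$ be a small category, let $X,Y\in\Fun(J,\E')$, and let $f\colon X\to Y$ be a map between the underlying diagrams in $\E$. Regard $FX$ as an object over $HY$ by means of $Hf$. Then $Gf\circ s_X$ and $s_Y\circ Ff$ are two maps $FX\to GY$ over $HY$. We denote their equalizer in $\Fun(J,\cS^B)_{/HY}$ by
\begin{equation}\label{e:obstruction}
O(f):=FX\times_{GY\times_{HY}GY}GY\longrightarrow FX.
\end{equation}

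\begin{lem}\label{l:obstruction}
The fiber over $f$ of the map
\begin{equation}\label{e:forget}
\Map_{\Fun(J,\E')}(X,Y)\longrightarrow\Map_{\Fun(J,\E)}(X,Y)
\end{equation}
is the space of sections of $O(f)\to FX$. In particular:
\begin{enumerate}
\item If $GY$ and $HY$ take values in sets, then \eqref{e:forget} is a monomorphism.
\item If $GY\to HY$ is a monomorphism, then \eqref{e:forget} is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\X=\Fun(J,\cS^B)$. By definition of $\E'$, we may compute the fiber using the restriction functor $\Fun(\Delta^2,\X)\to\Fun(\Lambda^2_2,\X)$. Under evaluation at the last vertex this is a map of coCartesian fibrations over $\X$, with transport given by postcomposition. Over $Z\in\X$ it is the restriction
$$ \Fun(\Delta^1,\X_{/Z})\to\Fun(\partial\Delta^1,\X_{/Z}). $$
After transport along $Hf$, the fiber in question is therefore the space of ways to extend the pair $(Ff,Gf)$ to a map of arrows $s_X\to s_Y$ in $\X_{/HY}$. This is the space of homotopies $Gf\circ s_X\simeq s_Y\circ Ff$ over $HY$, that is, the space of sections of \eqref{e:obstruction}. The diagonal $GY\to GY\times_{HY}GY$ is a monomorphism in case (1) and an equivalence in case (2), which gives the last two claims.
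\end{proof}

\begin{rem}\label{r:natural}
Two compatibilities follow from formula \eqref{e:obstruction}. First, $O(f)(S)\simeq O(f(S))$ for each $S\in J$, since limits of diagrams are computed pointwise. Second, if $i\colon X'\to X$ is a map of diagrams in $\E'$, then $Gi\circ s_{X'}\simeq s_X\circ Fi$ over $HX$. Hence $O(f\circ i)$ is the pullback of $O(f)$ along $Fi$.
\end{rem}

The following proposition shows that signatures include all diagram categories. Its proof is given in \S\ref{s:diagrams}. We use the convention $S^{-1}=\emptyset$.

\begin{pro}\label{p:diagrams}
Let $K$ be a simplicial set and let $k\geq 1$. Then the restriction $\Fun(\sk_kK,\cS)\to\Fun(\sk_{k-1}K,\cS)$ is a layer. Here $B_k$ is the set of non-degenerate $k$-simplices $\sigma$ of $K$,
$$ F_kX(\sigma)=X(\sigma(0)),\qquad G_kX(\sigma)=X(\sigma(k)),\qquad H_kX(\sigma)=X(\sigma(k))^{S^{k-2}}, $$
and $G_k\to H_k$ is the diagonal.
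\end{pro}

If $K$ has dimension at most $d$, then $\Fun(K,\cS)$ is thus the top of a signature of depth $d$. A functor $\C\to\Fun(K,\cS)$ is set-based exactly when it sends discrete objects to diagrams of sets. In particular, every left exact functor is set-based.

\begin{cor}\label{c:upper}
For every algebraic theory $T$ and every $m\geq 0$, the restriction functor $\tau_{\leq m}\Mod(T)\to\Fun(\sk_{m+1}T,\cS)$ is fully faithful. Consequently $\depth(\tau_{\leq m}\Mod(T))\leq m+1$.
\end{cor}

\begin{proof}
If $Z$ is an $m$-truncated space and $k\geq m+2$, then the diagonal $Z\to Z^{S^{k-2}}$ is a monomorphism. By Lemma~\ref{l:obstruction}(2), restriction from $\sk_kT$ to $\sk_{k-1}T$ is then fully faithful on diagrams of $m$-truncated spaces. Now pass to the limit over $k$.
\end{proof}

\subsection{Examples}

\begin{example}
Non-unital $A_n$-spaces are the structures for a signature of depth $n-1$ with $B_0=\ast$. The layer which adds the associahedron $K_r$ has $FX=X^r$, $GX=X^{K_r}$ and $HX=X^{\partial K_r}$. The forgetful functor from loop spaces is set-based.
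\end{example}

\begin{example}
Let $\mathcal{O}$ be an operad in spaces with associated monad $\mathbb{O}$, and let $B=\coprod_r\mathcal{O}(r)_{h\Sigma_r}$. A point $b\in B$ determines a finite set $I_b$ of inputs. The layer with $FX(b)=X^{I_b}$, $GX(b)=X$ and $HX(b)=\ast$ equips a space $X$ with a map $\mathbb{O}X\to X$. A second layer adds homotopies for the unit and associativity laws of the monad. This gives structures of $H_\infty$ type. The forgetful functor from $\mathcal{O}$-algebras is set-based, even though $\mathbb{O}X$ need not be discrete when $X$ is. A single layer may therefore contain cells of unbounded dimension, as well as coherent group actions.
\end{example}

\begin{example}\label{e:sketch}
A \textbf{limit sketch} on a simplicial set $K$ is a set of cones in $K$. Its models are the diagrams $K\to\cS$ which send these cones to limit cones. The models are closed under limits, so their inclusion into $\Fun(K,\cS)$ is set-based. The coherence depth of the $\infty$-category of models is thus at most $\dim K$.
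\end{example}

\begin{warning}
Pointed spaces form a signature of depth $1$, and the $n$-fold delooping functor from $n$-fold loop spaces to pointed spaces is fully faithful. It is not set-based. Theorem~\ref{t:intro} would therefore be false without this hypothesis. The case $n=1$ shows that it would already be false if sets were replaced by groupoids.
\end{warning}

\section{The coherence depth of an algebraic theory}\label{s:main}

We now turn to the lower bound. The argument applies to t-structures as well as to algebraic theories.

\begin{thm}\label{t:main}
Let $\C$ be one of the following:
\begin{enumerate}
\item[(a)] $\Mod(T)$, where $T$ is an algebraic theory with a monoid law $t_\bullet$, and for some model $Z$ the unit component of $Z(t_1)$ is not contractible.
\item[(b)] The connective part $\D_{\geq 0}$ of a t-structure with non-zero heart on a stable $\infty$-category $\D$.
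\end{enumerate}
Let $m\geq 0$ and let $\E_m\to\dots\to\E_0$ be a signature of depth $m$. Then:
\begin{enumerate}
\item No set-based functor $\tau_{\leq m}\C\to\E_m$ is fully faithful.
\item No set-based functor $\tau_{\leq m+1}\C\to\E_m$ is faithful.
\end{enumerate}
In case \textup{(a)} we have $\depth(\tau_{\leq m}\C)=m+1$.
\end{thm}

The proof has three steps. In \S\ref{s:cube} we construct a cube of abelian groups with a cohomology class of degree $m+1$. In \S\ref{s:probes} we transport this class to $\C$, where it remains non-zero. In \S\ref{s:splitting} we show that it vanishes in every signature of depth $m$.

\subsection{The cube of faces of a simplex}\label{s:cube}
Fix $m\geq 0$ and put $n=m+2$. Let $J$ be the poset of all subsets of $[n]=\{0,\dots,n\}$. For $S\in J$ let $\Delta^S\subseteq\Delta^n$ be the corresponding face, with $\Delta^\emptyset=\emptyset$.

\begin{cons}
Define diagrams $V\colon J\to\Lat$ and $P\colon J\to\Ch$ by
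$$ V(S)=\ker\big(\ZZ^S\xrightarrow{\ \mathrm{sum}\ }\ZZ\big),\qquad P(S)_i=N_{i+1}(\Delta^S)\quad(i\geq 0). $$
Thus $P(S)[1]=N(\Delta^S)/N_0(\Delta^S)$. The boundary map $N_1\to N_0$ gives an augmentation $\varepsilon\colon P\to V$. The quotient $P/P_{\leq m}$ vanishes on proper subsets of $[n]$, and its value on $[n]$ is $\ZZ[m+1]$. We let
$$ c,z\colon P\longrightarrow P/P_{\leq m} $$
be the projection and the zero map, respectively.
\end{cons}

Since simplices are acyclic, $P(S)$ is a free resolution of the free abelian group $V(S)$. So for each $S$ there are a section $\iota_S\colon V(S)\to P(S)_0$ of $\varepsilon$ and a chain homotopy $\id\simeq\iota_S\varepsilon$ on $P(S)$. These are not natural in $S$. The homotopy raises degrees by one, and so restricts to a chain homotopy
\begin{equation}\label{e:ghost}
\mathrm{incl}\simeq\iota_S\varepsilon\colon P(S)_{\leq k-1}\longrightarrow P(S)_{\leq k}\qquad(k\geq 1).
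\end{equation}

The first property of this cube is that $c$ remains non-zero after we forget all linear structure.

\begin{lem}\label{l:nonzero}
Let $M$ be a non-zero abelian group. Then the two maps
$$ \Gamma(M\otimes P[1])\longrightarrow\Gamma(M\otimes(P/P_{\leq m})[1]) $$
induced by $c$ and $z$ are not homotopic in $\Fun(J,\cS)$.
\end{lem}

\begin{proof}
Choose $0\neq\mu\in M$. Consider the chain maps $N(\Delta^S)\to M\otimes P(S)[1]$ given by $x\mapsto\mu\otimes x$ in positive degrees and by zero in degree $0$. They are adjoint to a map of $J$-diagrams $\eta\colon\Delta^{(-)}\to\Gamma(M\otimes P[1])$. It suffices to distinguish $c\eta$ from $z\eta$.

Their common target $W$ is a diagram of Kan complexes, with $W(S)=\ast$ for $S\neq[n]$ and $W([n])=\Gamma(M[n])$. Their source is projectively cofibrant, since its latching maps are the inclusions $\partial\Delta^S\subseteq\Delta^S$. If the two maps were homotopic in $\Fun(J,\cS)$, they would therefore be related by a strictly natural homotopy $\Delta^{(-)}\times\Delta^1\to W$. At $S=[n]$ this is a homotopy of maps $\Delta^n\to\Gamma(M[n])$ which is constant on $\partial\Delta^n$. But $c\eta$ represents $\mu\in\pi_n\Gamma(M[n])=M$, while $z\eta$ represents $0$.
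\end{proof}

The second property is that $V$ becomes a free diagram under every set-valued functor.

\begin{lem}\label{l:free}
Let $B$ be a space and let $\Psi\colon\Lat\to\cS^B$ be any functor such that each $\Psi(L)$ takes values in sets. Let $O\to\Psi V$ be a map in $\Fun(J,\cS^B)$. If $O(S)\to\Psi V(S)$ has a section for each $S\in J$, then $O\to\Psi V$ has a section.
\end{lem}

\begin{proof}
Each inclusion $V(S)\subseteq V([n])$ is split, so we may regard $\Psi V(S)$ as a subobject of $\Psi V([n])$. We claim that
\begin{equation}\label{e:intersection}
\Psi V(S)\cap\Psi V(S')=\Psi V(S\cap S').
\end{equation}
This is clear if $S$ is empty. Otherwise choose $s\in S$, taking $s\in S\cap S'$ if that set is non-empty. Let $\rho\colon[n]\to[n]$ be the identity on $S$ and send all other elements to $s$. The induced endomorphism $\rho_*$ of $V([n])$ is the identity on $V(S)$, and it maps $V(S')$ into $V(S\cap S')$. (If $S\cap S'=\emptyset$, then $\rho$ is constant on $S'$ and $\rho_*$ kills $V(S')$.) An element $x$ of the left hand side of \eqref{e:intersection} thus satisfies $x=\Psi(\rho_*)(x)\in\Psi V(S\cap S')$, which proves the claim.

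By \eqref{e:intersection}, each element of $\Psi V([n])$ lies in $\Psi V(R)$ for a smallest subset $R$. This subset is unchanged by transport along paths in $B$. Let $\Psi_R\in\cS^B$ consist of the elements whose smallest subset is $R$. Then
$$ \Psi V\simeq\coprod_{R\in J}\Map_J(R,-)\times\Psi_R. $$
By the Yoneda lemma, a section of $O\to\Psi V$ amounts to a lift of $\Psi_R\to\Psi V(R)$ to $O(R)$ for each $R$. Such lifts exist by assumption.
\end{proof}

\subsection{Linear probes}\label{s:probes}
The next definition isolates what we need from $\C$.

\begin{defn}\label{d:probe}
A \textbf{linear probe} in an $\infty$-category $\C$ is a functor $\Phi\colon\Ch\to\C$ with the following properties:
\begin{enumerate}
\item[(i)] $\Phi$ sends chain homotopy equivalences to equivalences.
\item[(ii)] If $D$ is concentrated in degrees at most $k$, then $\Phi D$ is $k$-truncated.
\item[(iii)] There is an abelian group $M\neq 0$ such that, whenever two parallel maps $f,g$ of diagrams in $\Ch$ satisfy $\Phi f\simeq\Phi g$, the maps $\Gamma(M\otimes f[1])$ and $\Gamma(M\otimes g[1])$ of diagrams of spaces are homotopic.
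\end{enumerate}
\end{defn}

Applying (i) to the projection $D\otimes N(\Delta^1)\to D$, we see that $\Phi$ sends chain homotopic maps to homotopic maps.

\begin{pro}\label{p:probe}
Each $\infty$-category $\C$ in Theorem~\ref{t:main} admits a linear probe.
\end{pro}

\begin{proof}
In case (a) we use Eilenberg--Mac Lane objects in the sense of Quillen (\cite[\S II.5]{Qui}). Choose a model $Z$ and an integer $r\geq 1$ such that $M:=\pi_r(Z(t_1),e)$ is non-zero, where $e$ is the unit.

For a space $X$ and a component $a\in\pi_0X$, let $E_a$ be the group of coinvariants of $\pi_1(X,x)$ acting on $\pi_r(X,x)$, for $x\in a$. When $r=1$ this means the abelianization. The group $E_a$ is canonically independent of $x$. The assignment $X\mapsto(\pi_0X,(E_a)_a)$ is a functor from $\cS$ to the ordinary category of set-indexed families of abelian groups, and it preserves finite products. Hence the formula
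$$ (\Phi D)(t)=\coprod_{a\in\pi_0Z(t)}\Gamma(E_a\otimes D) $$
defines a model of $T$, functorially in $D\in\Ch$. Properties (i) and (ii) can be checked on each value, where they are clear.

For (iii), let $e_q\in\pi_0Z(t_q)$ be the totally degenerate element. The summands indexed by the $e_q$ form a simplicial subspace of $(\Phi D)(t_\bullet)$, naturally in $D$. Its inclusion is a monomorphism, so a homotopy $\Phi f\simeq\Phi g$ restricts to it. The unit component of $Z(t_1)$ is an H-space, so $E_{e_1}=M$. By the Segal condition, $E_{e_\bullet}$ is the nerve of a monoid structure on $M$ whose multiplication is a homomorphism and whose unit is $0$. This monoid structure must be addition. Our subspace is therefore the bar construction on $\Gamma(M\otimes D)$, and its realization is naturally equivalent to $\Gamma(M\otimes D[1])$. This proves (iii).

In case (b), choose a non-zero object $A$ of the heart and put $M=\End(A)$. The connective cover of the endomorphism ring spectrum of $A$ is the ordinary ring $M$, so that ring spectrum receives a ring map from $\ZZ$. This gives an exact functor $\Perf(\ZZ)\to\D$ sending $\ZZ$ to $A$. Let $\Phi$ be its composite with $\Ch\to\Perf(\ZZ)$. Then (i) is clear. If $D$ is concentrated in degrees at most $k$, then $\Phi D$ is an iterated extension of objects $\Sigma^iA$ with $0\leq i\leq k$, so it is a $k$-truncated object of $\D_{\geq 0}$.

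Taking mapping spectra out of $A$ yields an exact functor from $\Perf(\ZZ)$ to spectra. It is given by tensoring with a $\ZZ$-module spectrum $E$ with $\pi_0E=M$. Every $\ZZ$-module spectrum splits as the sum of its shifted homotopy groups, so $M$ is a retract of $E$. It follows that $\Gamma(M\otimes D[1])$ is a retract of $\Map_\D(A,\Sigma\Phi D)$, naturally in $D$, and this gives (iii).
\end{proof}

\subsection{Splitting in a signature}\label{s:splitting}
Fix a linear probe $\Phi$ in $\C$ and consider the $J$-diagrams
$$ X=\Phi V,\qquad Y_k=\Phi(P_{\leq k})\quad(0\leq k\leq m). $$
The diagram $X$ consists of discrete objects, and each $Y_k$ consists of $m$-truncated objects. The augmentations and inclusions induce maps $p_k\colon Y_k\to X$ and $g_k\colon Y_{k-1}\to Y_k$ with $p_kg_k\simeq p_{k-1}$. For each $S\in J$, the map $\iota_S$ induces a section $t_{k,S}\colon X(S)\to Y_k(S)$ of $p_k(S)$. By \eqref{e:ghost} we have
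\begin{equation}\label{e:ghost2}
g_k(S)\simeq t_{k,S}\circ p_{k-1}(S).
\end{equation}

\begin{pro}\label{p:split}
Let $U\colon\tau_{\leq m}\C\to\E_m$ be a set-based functor to a signature of depth $m$. Then for $0\leq k\leq m$ the map $U_k(p_k)$ has a section $\sigma_k$ in $\Fun(J,\E_k)$.
\end{pro}

\begin{proof}
We use induction on $k$. The functor $U_0\Phi$ takes $\Lat$ to families of sets, and $U_0(p_0)$ has a section at each $S\in J$. Lemma~\ref{l:free} therefore provides $\sigma_0$.

Suppose that $\sigma_{k-1}$ has been constructed, and put
$$ f=U_{k-1}(g_k)\circ\sigma_{k-1}\colon U_{k-1}X\longrightarrow U_{k-1}Y_k. $$
We claim that $f$ lifts to a map $U_kX\to U_kY_k$. For each $S\in J$, formula \eqref{e:ghost2} gives
$$ f(S)\simeq U_{k-1}(t_{k,S})\circ U_{k-1}(p_{k-1}(S))\circ\sigma_{k-1}(S)\simeq U_{k-1}(t_{k,S}). $$
So $f(S)$ has a lift to $\E_k$, namely $U_k(t_{k,S})$. By Lemma~\ref{l:obstruction} and Remark~\ref{r:natural}, the map $O(f)\to F_kU_{k-1}X$ has a section at each $S$. Lemma~\ref{l:free}, applied to $\Psi=F_kU_{k-1}\Phi$, shows that it has a section. Using Lemma~\ref{l:obstruction} again, we obtain a lift $\sigma_k$ of $f$.

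The endomorphism $U_k(p_k)\circ\sigma_k$ of $U_kX$ lies over $U_{k-1}(p_{k-1})\circ\sigma_{k-1}\simeq\id$. Since $X$ consists of discrete objects and $U$ is set-based, Lemma~\ref{l:obstruction}(1) shows that it is homotopic to the identity.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose a linear probe $\Phi$ by Proposition~\ref{p:probe}. The map $\Phi\varepsilon\colon\Phi P\to X$ is an equivalence, so $\Phi c$ and $\Phi z$ determine maps
$$ \bar c,\bar z\colon X\longrightarrow\Phi(P/P_{\leq m}) $$
in $\Fun(J,\tau_{\leq m+1}\C)$. By Lemma~\ref{l:nonzero} and Definition~\ref{d:probe}(iii) we have $\bar c\not\simeq\bar z$. On the other hand, $c$ and $z$ agree on $P_{\leq m}$, so $\bar c\,p_m\simeq\bar z\,p_m$.

Suppose that $U\colon\tau_{\leq m}\C\to\E_m$ is set-based and fully faithful. By Proposition~\ref{p:split} the map $U(p_m)$ has a section, and hence so does $p_m$. This implies $\bar c\simeq\bar z$, a contradiction. This proves (1).

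Now suppose that $U\colon\tau_{\leq m+1}\C\to\E_m$ is set-based. Again $U(p_m)$ has a section, so $U\bar c\simeq U\bar z$. Thus $\Fun(J,U)$ is not faithful, and neither is $U$. This proves (2). The last assertion follows from (1) and Corollary~\ref{c:upper}.
\end{proof}

Theorem~\ref{t:intro} follows, since a faithful set-based functor on $\C$ restricts to one on each $\tau_{\leq m+1}\C$.

\begin{proof}[Proof of Corollary~\ref{c:intro}]
Write $\C=\Mod(T)$. The implication (2) $\Rightarrow$ (1) is Example~\ref{e:sketch}.

Suppose that some model $Z$ is not discrete. Then $Z(t_1)$ is not discrete. As it is grouplike, all its components are equivalent, so its unit component is not contractible. Theorem~\ref{t:intro} now gives $\depth(\C)=\infty$. This proves (1) $\Rightarrow$ (3).

Finally, assume (3). Then $\C$ is the category of product preserving functors from $T$ to sets, and a diagram of sets on $T$ is the same as one on $\sk_2T$. Preservation of finite products is expressed by cones in $\sk_2T$. Discreteness of the value at a vertex $t$ is expressed by the constant cone at $t$ on a simplicial circle, which says that $Z(t)\to Z(t)^{S^1}$ is an equivalence. This proves (2).
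\end{proof}

\begin{rem}
Condition (3) holds for some non-trivial theories, such as that of Boolean rings. Indeed, on the zero component of a model the squaring map is homotopic to the identity. It also factors through the reduced diagonal into the smash square, and so vanishes on homotopy groups.
\end{rem}

\section{Application -- the classification of loop spaces}\label{s:objects}

In this section we use the same obstruction theory to find two loop spaces which a given finite dimensional description cannot tell apart. The cube $J$ is replaced by the system of small subgroups of a large group.

\begin{thm}\label{t:objects}
Let $K$ be a simplicial set of dimension at most $d$, where $d\geq 1$, and let $U\colon\Grp(\cS)\to\Fun(K,\cS)$ be accessible and left exact. Then there are inequivalent objects $Y,Y'\in\tau_{\leq d}\Grp(\cS)$ with $UY\simeq UY'$.
\end{thm}

The theorem applies in particular to every right adjoint $U$. By Corollary~\ref{c:upper}, the truncation level $d$ cannot be lowered. For the rest of the section we fix an uncountable regular cardinal $\kappa$ such that $U$ preserves $\kappa$-filtered colimits. We call a group \textbf{small} if it has fewer than $\kappa$ elements.

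We need a cohomology class of degree $d+1$ which is a product of classes that vanish on small subgroups. The use of increasing cardinals to obtain classes of high degree goes back to Osofsky (\cite{Oso}) and Mitchell (\cite{Mit}).

\begin{cons}\label{c:large}
Choose regular cardinals $\kappa\leq\lambda_1<\dots<\lambda_{d+1}$. Let $\Pi_i$ be the free abelian group on generators $x_\beta$, $\beta<\lambda_i$. For $\alpha<\lambda_i$ let $\Pi_{i,\alpha}$ be the subgroup generated by the $x_\beta$ with $\beta<\alpha$. Put
$$ Q_i=\coprod_{\alpha<\lambda_i}\Pi_i/\Pi_{i,\alpha},\qquad I_i=\ker(\ZZ[Q_i]\to\ZZ),\qquad W_k=I_1\otimes\dots\otimes I_k, $$
with $W_0=\ZZ$. For $1\leq k\leq d+1$ we have exact sequences
\begin{equation}\label{e:sequences}
0\to W_k\to W_{k-1}\otimes\ZZ[Q_k]\to W_{k-1}\to 0
\end{equation}
of modules over $\Pi=\Pi_1\times\dots\times\Pi_{d+1}$. Splicing them gives an augmented complex $D\to\ZZ$ with $D_k=W_k\otimes\ZZ[Q_{k+1}]$ for $0\leq k\leq d$. Its homology is $\ZZ$ in degree $0$, $W_{d+1}$ in degree $d$, and zero elsewhere. We let
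$$ v_k\in H^k(\Pi_1\times\dots\times\Pi_k;W_k) $$
be the Yoneda product of the first $k$ sequences, with $v_0=1$.
\end{cons}

\begin{lem}\label{l:large}
The classes $v_k$ are non-zero.
\end{lem}

\begin{proof}
We use induction on $k$. Let $k\geq 1$, put $\Pi'=\Pi_1\times\dots\times\Pi_{k-1}$, and suppose that $v_k=0$. By the long exact sequence of \eqref{e:sequences}, the inflation of $v_{k-1}$ to $\Pi'\times\Pi_k$ lifts to a class with coefficients in $W_{k-1}\otimes\ZZ[Q_k]$. Restricting to $\Pi'$, we obtain a class
$$ w\in H^{k-1}(\Pi';W_{k-1}\otimes\ZZ[Q_k]) $$
which maps to $v_{k-1}$ and is invariant under the action of $\Pi_k$ on $Q_k$.

Since $|\Pi'|<\lambda_k$, a cocycle representing $w$ takes values in $W_{k-1}\otimes\ZZ[Q']$ for some subset $Q'\subseteq Q_k$ with $|Q'|<\lambda_k$. Write each element of $Q'$ as a coset $y+\Pi_{k,\alpha}$. By regularity there is a $\beta<\lambda_k$ which exceeds all these $\alpha$ and the indices of all generators occurring in these $y$. The translate of $Q'$ by $x_\beta$ is then disjoint from $Q'$.

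Let $\mathrm{pr}$ be the endomorphism of $\ZZ[Q_k]$ which fixes $Q'$ and kills the other basis elements. It acts on the cohomology of $\Pi'$, because $\Pi'$ acts trivially on $Q_k$. We find that
$$ w=\mathrm{pr}(w)=\mathrm{pr}(x_\beta\cdot w)=0. $$
Hence $v_{k-1}=0$, contrary to the induction hypothesis.
\end{proof}

Let $D'$ be the kernel of the augmentation $D\to\ZZ$. We consider the following simplicial groups as objects of $\Grp(\cS)$:
$$ X=\ZZ\times\Pi,\qquad Y_k=\Gamma(D_{\leq k})\rtimes\Pi,\qquad Y=Y_d,\qquad Y'=\Gamma(\ZZ\oplus D')\rtimes\Pi. $$
As before, there are maps $p_k\colon Y_k\to X$ and $g_k\colon Y_{k-1}\to Y_k$. Both $Y$ and $Y'$ are $d$-truncated, and both have $X$ as their group of components.

\begin{lem}\label{l:different}
The loop spaces $Y$ and $Y'$ are not equivalent.
\end{lem}

\begin{proof}
The map $Y'\to\pi_0Y'$ has a section in $\Grp(\cS)$. It therefore suffices to show that $BY\to BX$ has no section. This map is obtained from $\Gamma(D[1])\to\Gamma(\ZZ[1])$ by taking homotopy $\Pi$-orbits.

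In the derived category of $\Pi$-modules, the cofiber of $D\to\ZZ$ is the map $\pm v_{d+1}\colon\ZZ\to W_{d+1}[d+1]$. Composing its shift with the counit $N\Gamma(\ZZ[1])\to\ZZ[1]$ gives a class
$$ \gamma\in\Ext^{d+2}_{\ZZ\Pi}(N\Gamma(\ZZ[1]),W_{d+1})=H^{d+2}(BX;W_{d+1}). $$
This counit is a split surjection of complexes with trivial $\Pi$-action, so $\gamma\neq 0$ by Lemma~\ref{l:large}. By naturality of the counit, the pullback of $\gamma$ to $BY$ factors through the composite $D[1]\to\ZZ[1]\to W_{d+1}[d+2]$, which is zero. Hence $BY\to BX$ has no section.
\end{proof}

\begin{pro}\label{p:split2}
The map $UY\to UX$ has a section in $\Fun(K,\cS)$.
\end{pro}

\begin{proof}
For a small subgroup $\Theta\subseteq\Pi$, put $X_\Theta=\ZZ\times\Theta$, let $i_\Theta\colon X_\Theta\to X$ be the inclusion, and put
$$ Y_{k,\Theta}=Y_k\times_XX_\Theta=\Gamma(D_{\leq k})\rtimes\Theta. $$
The image of $\Theta$ in $\Pi_i$ lies in some $\Pi_{i,\alpha}$, so $\Theta$ fixes a point of $Q_i$. The sequences \eqref{e:sequences} thus split over $\Theta$. It follows that $D_0\to\ZZ$ has a $\Theta$-equivariant section, and that for $1\leq k\leq d$ the inclusion $D_{\leq k-1}\to D_{\leq k}$ is $\Theta$-equivariantly homotopic to the composite $D_{\leq k-1}\to\ZZ\to D_{\leq k}$. Passing to semidirect products, we obtain maps $t_{k,\Theta}\colon X_\Theta\to Y_k$ lifting $i_\Theta$ such that
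\begin{equation}\label{e:ghost3}
g_k|_{Y_{k-1,\Theta}}\simeq t_{k,\Theta}\circ p_{k-1}|_{Y_{k-1,\Theta}}.
\end{equation}

Since $U$ is left exact, $UX$ is a diagram of sets. Since $X$ is the $\kappa$-filtered colimit of the $X_\Theta$, every element of every one of these sets comes from some $UX_\Theta$.

Let $U_k$ be the restriction of $U$ to $\sk_kK$. We construct sections $\sigma_k$ of $U_k(p_k)$ by induction. The maps $t_{0,\Theta}$ show that $U_0(p_0)$ is surjective at each vertex of $K$, which gives $\sigma_0$. Given $\sigma_{k-1}$, put $f=U_{k-1}(g_k)\circ\sigma_{k-1}$. The functor $U_{k-1}$ preserves pullbacks, so $\sigma_{k-1}$ restricts to a section of $U_{k-1}Y_{k-1,\Theta}\to U_{k-1}X_\Theta$. By \eqref{e:ghost3} we get
$$ f\circ U_{k-1}(i_\Theta)\simeq U_{k-1}(t_{k,\Theta}), $$
and this map extends over $\sk_kK$.

We now apply Lemma~\ref{l:obstruction} and Remark~\ref{r:natural} to the layer of Proposition~\ref{p:diagrams}. They show that $O(f)\to F_kU_{k-1}X$ has a non-empty fiber over each element which comes from some $X_\Theta$, hence over every element. Its target is a set-indexed family of sets, so it has a section. Thus $f$ extends to a map $\sigma_k\colon U_kX\to U_kY_k$. By Lemma~\ref{l:obstruction}(1) it is a section of $U_k(p_k)$, as in the proof of Proposition~\ref{p:split}.
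\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:objects}]
The isomorphism $D\times_\ZZ D\cong D\oplus D'$ given by $(a,b)\mapsto(a,b-a)$ induces an isomorphism $Y\times_XY\cong Y\times_XY'$ over the first factor $Y$. These fiber products are homotopy fiber products, since $X$ is discrete. As $U$ is left exact, we obtain an equivalence
$$ UY\times_{UX}UY\simeq UY\times_{UX}UY' $$
over $UY$. Pulling back along the section of Proposition~\ref{p:split2} gives $UY\simeq UY'$. On the other hand, $Y\not\simeq Y'$ by Lemma~\ref{l:different}.
\end{proof}

\begin{rem}\label{r:adams}
Theorem~\ref{t:objects} has no analogue for infinite loop spaces. Let $K$ be the $1$-skeleton of the opposite of the $\infty$-category of finite connective spectra, and let $UX=\Map(-,X)$ for a connective spectrum $X$. An equivalence $UX\simeq UY$ gives bijections $[C,X]\cong[C,Y]$, natural in the finite connective spectrum $C$. Write $X$ as a filtered colimit of such spectra $C_\alpha$. We obtain an element of $\lim_\alpha[C_\alpha,Y]$, that is, a natural transformation $[-,X]\to[-,Y]$ on all finite spectra, extending the given bijections. By Adams' representability theorem (\cite{Ada}), every such transformation is induced by a map $X\to Y$. This map is bijective on homotopy groups. A single layer thus determines an infinite loop space up to equivalence, whereas by Theorem~\ref{t:main} no finite number of layers determines its mapping spaces.
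\end{rem}

\section{Diagram categories as signatures}\label{s:diagrams}

It remains to prove Proposition~\ref{p:diagrams}. For a space $L$, let $[1]_L$ be the $\infty$-category with two objects $0,1$, with $\Map(0,1)=L$, and with no other non-identity maps.

\begin{lem}\label{l:arrow}
The $\infty$-category $\Fun([1]_L,\cS)$ is equivalent to that of triples $(X_0,X_1,X_0\to X_1^L)$. Restriction along $[1]_L\to[1]_\ast=\Delta^1$ is the layer associated to $B=\ast$ and the diagram $X_0\to X_1^L\leftarrow X_1$.
\end{lem}

\begin{proof}
The functor $L\mapsto[1]_L$ from spaces to $\infty$-categories under $\partial\Delta^1$ preserves colimits. Hence $[1]_L$ is the pushout of $\partial\Delta^1\leftarrow L\times\partial\Delta^1\to L\times\Delta^1$. It follows that $\Fun([1]_L,\cS)$ is the $\infty$-category of pairs of spaces $X_0,X_1$ with a map between the corresponding constant $L$-diagrams. By adjunction this is the stated $\infty$-category of triples, and restriction from $\Delta^1$ is composition with the diagonal $X_1\to X_1^L$.

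By Definition~\ref{d:layer}, the layer in question consists of a space $X_1$ together with a $2$-simplex in $\cS$ whose edge $\Delta^{\{1,2\}}$ is the diagonal of $X_1$. Since $\Lambda^2_1\subseteq\Delta^2$ is inner anodyne, restriction to the edge $\Delta^{\{0,1\}}$ identifies this $\infty$-category with $\Fun(\Delta^1,\cS)$. Under this identification the projection to triples is again composition with the diagonal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:diagrams}]
The restriction from $\sk_kK$ to $\sk_{k-1}K$ is a base change of the product, over the set $B_k$, of copies of
\begin{equation}\label{e:cell}
\Fun(\Delta^k,\cS)\longrightarrow\Fun(\partial\Delta^k,\cS).
\end{equation}
A base change of a layer is a layer, and a $B_k$-indexed product of layers with $B=\ast$ is a layer with $B=B_k$. It therefore suffices to treat \eqref{e:cell}.

The simplicial categories $\mathfrak{C}[\partial\Delta^k]\subseteq\mathfrak{C}[\Delta^k]$ of \cite[\S 1.1.5]{HTT} have the same objects. They have the same mapping spaces, except from $0$ to $k$, where the inclusion is that of the boundary of the cube $(\Delta^1)^{k-1}$. Thus $\mathfrak{C}[\Delta^k]$ is obtained from $\mathfrak{C}[\partial\Delta^k]$ by pushout along the cofibration
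$$ [1]_{\partial(\Delta^1)^{k-1}}\longrightarrow[1]_{(\Delta^1)^{k-1}}. $$
All the simplicial categories involved are cofibrant, so this is a homotopy pushout. Hence \eqref{e:cell} is a base change of $\Fun(\Delta^1,\cS)\to\Fun([1]_{S^{k-2}},\cS)$, where the two objects are sent to the vertices $0$ and $k$. Lemma~\ref{l:arrow} now identifies it with the stated layer.
\end{proof}

\end{document}
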